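\documentclass[pra,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Optimal Estimation of Quantum States from Finite Ensembles\\
with $O(d^{3/2})$ Measurement Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give an algorithm which constructs an exactly optimal positive
operator valued measurement (POVM) for estimating a $k$-dimensional
pure state from $N$ copies. For fixed $N$ it has
$O(k^{\lfloor 3N/2\rfloor})$ outcomes, that is, $O(d^{3/2})$ in terms
of the dimension $d$ of the symmetric subspace. Earlier general
constructions give $O(k^{2N-1})$, and the exponent is improved for every
$N\geq 4$. We also prove that, for these $N$, no construction which
chooses moduli first and then averages over phases can have a smaller
exponent. Our upper bound holds as well for positive cubature of degree
$2N+1$ on spheres. As examples we treat four copies and the estimation
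of coherent states of $U(k)$, such as Slater determinants.
\end{abstract}
\maketitle

An observer receives $N$ copies of a $k$-level system, all in the same
unknown pure state, and has to guess this state with the highest
possible fidelity. How many outcomes must the measuring apparatus have?

The copies occupy the symmetric subspace, whose dimension is
$d=d_N=\binom{N+k-1}{N}$. The number $R$ of outcomes of an optimal
measurement is at least $d$, and Carath\'eodory's theorem shows that
$d^2$ outcomes suffice. For fixed $k$ and growing $N$ the second bound
has the right order \cite{Roy}. For fixed $N$ and growing $k$, as when
a few copies of a many-qubit register are available, the right order
is unknown. It lies between $k^N$ and $k^{2N}$.

Massar and Popescu \cite{MP} found the optimal fidelity for qubits.
Derka, Bu\v{z}ek and Ekert \cite{DBE} then gave an algorithm for
optimal POVMs with finitely many outcomes, without a general bound on
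their number. Optimal POVMs were later identified with positive
cubature formulas, or weighted complex projective $N$-designs
\cite{HHH,Zhu}. The best bound stated for general $N$ that we know of is
$R=O(k^{2N-1})$. It follows from Kuperberg's formulas of degree $2N+1$
on spheres \cite{Kup1}, and also from Dillon's designs \cite{Dillon}.
The nonbinary codes of Ref.~\cite{YD} would lower this exponent by less
than one \cite{footYD}. Formulas with $O(k^N)$ points exist if negative
weights are allowed \cite{Dillon}, but these are not measurements. The
cases $N\leq3$ have special constructions
\cite{Roy,Kup2,Arman,Mitin}, and we claim no improvement for them.

Here we prove that {\it for every $N\geq2$ there are integers $M$ and
$T$, depending only on $N$, such that in every dimension $k$ there is
an optimal POVM with}
\begin{equation}
R\leq 2\,(2Mk)^N(2Tk)^{\lfloor N/2\rfloor}
 =O\big(k^{\lfloor 3N/2\rfloor}\big)
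\label{main}
\end{equation}
{\it outcomes.} For $N=4,5,6,10$ the exponents $7,9,11,19$ are thus
replaced by $6,7,9,15$. Here and below the implied constants do not
depend on $k$.

Our starting point is an idea which Kuperberg used for the cube
\cite{Kup1} (see also Victoir \cite{Victoir}). One writes each
coordinate as a sum of very simple random variables and then replaces
their full independence by limited independence. For state estimation
the natural simple variables are phases, but we shall see that sums of
phases never have the required moments. The new ingredient is a family
of binary {\it switches} which act on the amplitudes of the phases. They
correct the moments exactly, and they have to be only $N$-wise
independent, although the moments have degree $2N$.

Let us first recall the condition for optimality \cite{BM,HHH,Zhu}. Let
$\{\hat O_r\}_{r=1}^R$ be a POVM on the symmetric subspace, and let
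$\hat\phi_r=|\phi_r\rangle\langle\phi_r|$ be the guess for the outcome
$r$. By Schur's lemma the isotropic average of $\hat\psi^{\otimes N}$
is $\hat P_N/d_N$, where $\hat P_N$ projects on the symmetric subspace.
The mean fidelity is therefore
\begin{eqnarray}
\bar f&=&\sum_r\int d\psi\,{\rm Tr}[\hat O_r\hat\psi^{\otimes N}]\,
|\langle\phi_r|\psi\rangle|^2\nonumber\\
&=&\frac{1}{d_{N+1}}\sum_r
{\rm Tr}[(\hat O_r\otimes\hat\phi_r)\hat P_{N+1}]
\leq\frac{d_N}{d_{N+1}}.
\label{fid}
\end{eqnarray}
The last ratio is $(N+1)/(N+k)$. Equality holds exactly when each
$\hat O_r\otimes\hat\phi_r$ is supported on the symmetric subspace of
$N+1$ copies. Hence the optimal POVMs are those with
\begin{equation}
\hat O_r=d_Nw_r\,\hat\phi_r^{\otimes N},\qquad
\sum_r w_r\,\hat\phi_r^{\otimes N}=\hat P_N/d_N,
\label{design}
\end{equation}
where $w_r>0$.

It is easier to work with unnormalized vectors. For a multi-index
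$\alpha$ we write $z^\alpha=\prod_iz_i^{\alpha_i}$,
$\alpha!=\prod_i\alpha_i!$ and $|\alpha|=\sum_i\alpha_i$. Suppose that
the plain average $\mathbb E$ over a list of vectors
$z^{(1)},\dots,z^{(R)}\in\mathbb C^k$ reproduces the complex Gaussian
moments,
\begin{equation}
\mathbb E\,z^\alpha\bar z^\beta=\alpha!\,\delta_{\alpha\beta}
\qquad\mbox{for }|\alpha|=|\beta|\leq N.
\label{gauss}
\end{equation}
In the occupation number basis the vector $|z\rangle^{\otimes N}$ has
the components $\sqrt{N!/\alpha!}\,z^\alpha$. The operators
\begin{equation}
\hat O_r=\frac{1}{N!\,R}
\big(|z^{(r)}\rangle\langle z^{(r)}|\big)^{\otimes N}
\label{povm}
\end{equation}
then add up to $\hat P_N$. After zero vectors are discarded they form an
optimal POVM, with the guesses $z^{(r)}/\|z^{(r)}\|$. It is thus enough
to find a short list which satisfies Eq.~(\ref{gauss}).

We begin with a single coordinate. Given a list $b=(b_j)$ of
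non-negative numbers and independent uniform phases $\chi_j$,
$|\chi_j|=1$, let $Z=\sum_j\sqrt{b_j}\,\chi_j$. Define
\begin{equation}
\Phi(u)=\sum_{n\geq0}\frac{u^n}{(n!)^2},\qquad
F_b(u)=\prod_j\Phi(b_ju).
\end{equation}
Expanding the exponential gives
$\mathbb E\,e^{vZ+v'\bar Z}=F_b(vv')$, so that
\begin{equation}
\mathbb E\,Z^n\bar Z^{n'}=\delta_{nn'}\,(n!)^2\,[u^n]F_b(u),
\label{mom}
\end{equation}
where $[u^n]$ extracts a Taylor coefficient. The Gaussian moments
correspond to the generating function $e^u$.

We need the signs of the coefficients in $\log\Phi=\sum_nc_nu^n$.
Since $u\Phi''+\Phi'=\Phi$, the series $y=\Phi'/\Phi=\sum_ny_nu^n$
obeys $uy'+y+uy^2=1$. Thus $y_0=1$ and
$(n+1)y_n=-\sum_{i+j=n-1}y_iy_j$ for $n\geq1$. By induction
$(-1)^ny_n>0$, and so $c_n=y_{n-1}/n$ is nonzero and has the sign
$(-1)^{n-1}$. The first terms are
\begin{equation}
\log\Phi(u)=u-\frac{u^2}{4}+\frac{u^3}{9}-\frac{11u^4}{192}+\cdots.
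\label{logphi}
\end{equation}
In particular $[u^2]\log F_b=-\frac14\sum_jb_j^2$, so a nonzero sum of
independent phases cannot have the Gaussian fourth moment.

To remove this obstacle we define a {\it switch} to be a pair of
non-negative lists $(b^+,b^-)$ of equal length. A fair random sign
$\sigma$ decides which of the two is used. Take $T$ switches, labelled
by $t$, whose lengths add up to $M$, and put
\begin{equation}
Z=\sum_{t=1}^T\sum_j\sqrt{b^{\,\sigma_t}_{tj}}\;\chi_{tj},\qquad
F_{b_t^{\sigma}}=A_t+\sigma B_t.
\label{switch}
\end{equation}
Here $A_t$ and $B_t$ are half the sum and half the difference of
$F_{b_t^+}$ and $F_{b_t^-}$. Note that $B_t(0)=0$. We call
$K_t=\log A_t$ the {\it series} of the switch. Multiplying both lists by
$\theta$ turns $K_t(u)$ into $K_t(\theta u)$. We want to choose the
switches so that
\begin{equation}
\sum_{t=1}^TK_t(u)\equiv u,
\label{goal}
\end{equation}
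where $\equiv$ denotes equality modulo $u^{N+1}$. This is achieved in
three steps, none of which involves $k$.

{\it i) Small corrections.} Let
$L=\log F_{(1,2,\dots,N)}=\sum_nL_nu^n$. For a list of length $N$ we
have $[u^n]\log F_b=c_n\sum_jb_j^n$. The Jacobian of the first $N$
coefficients at $b=(1,\dots,N)$ is $\det(nc_nj^{\,n-1})$, a nonzero
multiple of a Vandermonde determinant. By the inverse function theorem
there is an $\eta>0$ with the following property. For every real
polynomial $\Delta=\sum_{n=1}^N\Delta_nu^n$ with all
$|\Delta_n|\leq\eta$, there is a list $b$ of $N$ positive numbers with
\begin{equation}
\log F_b\equiv L+\Delta.
\label{local}
\end{equation}
The power sums of this list are prescribed, so its entries are the roots
of a polynomial of degree $N$ given by Newton's identities.

{\it ii) Switches of either sign.} For each $n=2,\dots,N$ and each
$\epsilon=\pm1$ there is a switch for which $[u^n]K$ is nonzero and has
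the sign $\epsilon$. To see this, take
\begin{equation}
\Delta=\frac\eta2\big(u^{\lfloor n/2\rfloor}
+\epsilon\,u^{\lceil n/2\rceil}\big),
\end{equation}
realize $L+\Delta$ and $L-\Delta$ by two lists as in Eq.~(\ref{local}),
and repeat each list $m$ times. The resulting switch has
\begin{equation}
K\equiv mL+\log\cosh(m\Delta).
\end{equation}
Because $4\lfloor n/2\rfloor>n$, only the quadratic term of $\log\cosh$
contributes at order $n$, and
\begin{equation}
[u^n]K=mL_n+
\begin{cases}
\epsilon\,m^2\eta^2/4,& n\mbox{ odd},\\
m^2\eta^2/2,& n\mbox{ even},\ \epsilon=1,\\
0,& n\mbox{ even},\ \epsilon=-1.
\end{cases}
\end{equation}
In the first two cases a large $m$ gives the required sign. In the
third case the sign is right because $L_n<0$ for even $n$.

{\it iii) Cancellation from the top down.} Let $W=\sum_nW_nu^n$ be $L$
plus the series of all switches selected so far. Initially $W=L$. We
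treat the orders $n=N,N-1,\dots,2$ in turn. If $W_n=0$ we do nothing.
Otherwise we take from {\it ii)} a switch whose coefficient
$\kappa=[u^n]K$ has the sign opposite to $W_n$. We select $\nu$ copies
of it, with all entries multiplied by
\begin{equation}
\theta=\left(\frac{|W_n|}{\nu|\kappa|}\right)^{1/n}.
\end{equation}
This adds $\nu K(\theta u)$ to $W$ and makes $W_n$ vanish. A
coefficient of order $j>n$ changes by a fixed multiple of
$\nu^{1-j/n}$. We choose $\nu$ so large that these changes are at most
$\eta/N$ in modulus for $n<j\leq N$. The coefficients of orders
$2,\dots,n-1$ may change by a large amount, but they are treated later.

There are fewer than $N$ stages, so at the end $|W_j|\leq\eta$ for
$2\leq j\leq N$. We now apply {\it i)} with
$\Delta=-\sum_{j=2}^NW_ju^j$ and add one last switch, both of whose
lists are the list $b$ of Eq.~(\ref{local}). The series of all the
switches then add up to $(W-L)+(L+\Delta)\equiv W_1u$, and
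$W_1\geq L_1>0$. Dividing every entry by $W_1$ gives Eq.~(\ref{goal})
exactly. The numbers $T$ and $M\geq N$ depend only on $N$.

Now we pass to $k$ coordinates. Each of them uses the same switches,
with its own signs and phases:
\begin{equation}
z_i=\sum_{t,j}\sqrt{b_{tj}^{\,\sigma_{it}}}\;\chi_{itj},
\qquad i=1,\dots,k.
\label{vector}
\end{equation}
The $Mk$ phases and $Tk$ signs are taken from two standard families,
polynomial phases \cite{Kup2} and dual BCH codes \cite{ABI}. Let
$h=\lfloor N/2\rfloor$. Choose a prime $p$ with $Mk<p\leq2Mk$ and a
power of two $q$ with $Tk\leq q<2Tk$. Label the phases by distinct
elements $x\in\mathbb F_p$ and the signs by distinct elements
$y\in\mathbb F_q$, and set
\begin{eqnarray}
\chi_x&=&\exp\Big[\frac{2\pi{\rm i}}{p}
(a_1x+a_2x^2+\dots+a_Nx^N)\Big],\label{phases}\\
\sigma_y&=&(-1)^{g_0+{\rm tr}(g_1y+g_2y^3+\dots+g_hy^{2h-1})}.
\label{signs}
\end{eqnarray}
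Here ${\rm tr}$ is the trace from $\mathbb F_q$ to $\mathbb F_2$. An
outcome $r$ is a choice of $a_1,\dots,a_N\in\mathbb F_p$,
$g_0\in\mathbb F_2$ and $g_1,\dots,g_h\in\mathbb F_q$. There are
$2p^Nq^h$ such choices, in agreement with Eq.~(\ref{main}).

To verify Eq.~(\ref{gauss}) we first fix the signs and average over the
$a$'s. For $|\alpha|=|\beta|=n\leq N$, the product
$z^\alpha\bar z^\beta$ is a linear combination of monomials
$\chi_{x_1}\cdots\chi_{x_n}\bar\chi_{x'_1}\cdots\bar\chi_{x'_n}$. The
average of such a monomial is one if the multisets $\{x_l\}$ and
$\{x'_l\}$ have the same first $N$ power sums in $\mathbb F_p$, and
zero otherwise. Since $p>N$, Newton's identities show that equal power
sums mean equal multisets. The average is therefore the same as for
independent uniform phases, and Eqs.~(\ref{mom}) and (\ref{switch})
give
\begin{equation}
\mathbb E_a\,z^\alpha\bar z^\beta=\delta_{\alpha\beta}
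\prod_{i=1}^k\Big\{(\alpha_i!)^2\,[u^{\alpha_i}]
\prod_{t=1}^T(A_t+\sigma_{it}B_t)\Big\}.
\label{cond}
\end{equation}

Because $B_t(0)=0$, each sign in Eq.~(\ref{cond}) comes with at least
one power of $u$. The right hand side is thus a polynomial in the signs
of degree at most $|\alpha|\leq N$, whereas before the phase average
the degree could be $2N$. This halving is the source of the exponent
$3N/2$.

Next we average over the $g$'s. Let $Y$ be a nonempty set of at most
$N\leq2h+1$ labels, and suppose that $\prod_{y\in Y}\sigma_y$ has a
nonzero average. Then $|Y|$ is even, so $|Y|\leq2h$, and
$\sum_{y\in Y}y^j=0$ for all odd $j<2h$. Squaring is additive in
$\mathbb F_q$, so these sums vanish for all $j=0,\dots,2h-1$. This is
impossible, because the vectors $(1,y,\dots,y^{2h-1})$, $y\in Y$, are
linearly independent. Hence every nonconstant monomial in the signs in
Eq.~(\ref{cond}) averages to zero. By Eq.~(\ref{goal}) we have
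$\prod_tA_t\equiv e^u$, and we obtain
\begin{equation}
\mathbb E\,z^\alpha\bar z^\beta=\delta_{\alpha\beta}
\prod_i(\alpha_i!)^2\,[u^{\alpha_i}]e^u=\alpha!\,\delta_{\alpha\beta}.
\end{equation}
Equations (\ref{povm}) and (\ref{vector})--(\ref{signs}) therefore
define an optimal POVM, and our main result (\ref{main}) is proved.

The same vectors give cubature formulas. Multiply each of them by all
the $(2N+2)$-th roots of unity. The moments with
$|\alpha|\neq|\beta|$ and $|\alpha|+|\beta|\leq2N+1$ now vanish, so we
have a centrally symmetric, equal-weight formula of degree $2N+1$ for
the Gaussian measure on $\mathbb R^{2k}$. Dropping a coordinate if
necessary gives one on any $\mathbb R^n$. As in Ref.~\cite{Kup1}, we
project its nonzero points $v$ on the unit sphere and give them weights
proportional to $\|v\|^{2N}$. The result is exact for odd polynomials
and for homogeneous polynomials of degree $2N$, and hence for all
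polynomials of degree at most $2N+1$ on the sphere. Thus there are
positively weighted spherical $(2N+1)$-designs in $\mathbb R^n$ with
$O(n^{\lfloor3N/2\rfloor})$ points, compared with $O(n^{2N-1})$ in
Refs.~\cite{Kup1,Dillon}.

One may ask whether a refinement of the usual method could do better
still. Call an optimal POVM {\it two-stage} if its outcomes can be
divided into groups $\gamma$ with two properties. All guesses in a
group share the same squared moduli
$x_{\gamma,i}=|\langle i|\phi_r\rangle|^2$, and the sum of the
$\hat O_r$ over a group is diagonal in the occupation number basis.
This is the structure of the qubit POVM of Ref.~\cite{DBE} and of the
products of simplex and torus formulas in Refs.~\cite{Kup2,Iosue}. We
show that {\it for $N\geq4$ and all sufficiently large $k$, every
two-stage POVM has}
\begin{equation}
R\geq\frac{(k/3)^N\,(k/2)^h}{2\,N!\,(2h)!},
\label{lower}
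\end{equation}
so that its exponent is at least $\lfloor3N/2\rfloor$.

Let $w_\gamma$ be the total weight of a group. The diagonal entries of
Eq.~(\ref{design}), together with $\sum_ix_i=1$, show that
$\sum_\gamma w_\gamma P(x_\gamma)=\mathbb E\,P(x)$ for all polynomials
$P$ of degree at most $N$. Here $x$ is uniform on the simplex, with
\begin{equation}
\mathbb E\,x^\alpha=\frac{\alpha!}{k(k+1)\cdots(k+|\alpha|-1)}.
\label{dir}
\end{equation}
For $Q=k\sum_ix_i^2$ this gives
\[
\mathbb E\,Q=\frac{2k}{k+1},\qquad
\mathbb E\,Q^2=\frac{4k^2(k+5)}{(k+1)(k+2)(k+3)}.
\]
The mean tends to $2$ and the variance to $0$. As $N\geq4$, both are
reproduced by the groups. By Chebyshev's inequality, for large $k$ the
groups with $3/2\leq Q(x_\gamma)\leq3$ carry at least half of the
weight.

Each such group is large. By the Cauchy--Schwarz inequality $x_\gamma$
has $s\geq k/3$ nonzero entries. The sum of the operators in the group
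is diagonal with $\binom{s+N-1}{N}\geq(k/3)^N/N!$ nonzero entries. Each
operator has rank one, so the group contains at least this many
outcomes.

Each such group also has a small weight. Put $v_i=x_{\gamma,i}-1/k$.
Then $\sum_iv_i=0$ and
$v\cdot x_\gamma=\|v\|^2=[Q(x_\gamma)-1]/k\geq1/(2k)$. Let $\xi_i$ be
independent exponential variables of mean one, so that
$\mathbb E\,\xi^\alpha=\alpha!$. Equation (\ref{dir}) gives
\[
w_\gamma\|v\|^{4h}\leq\mathbb E\,(v\cdot x)^{2h}
\leq\frac{\mathbb E\,(v\cdot\xi)^{2h}}{k^{2h}}
\leq\frac{(2h)!\,\|v\|^{2h}}{k^{2h}}.
\]
For the last step note that the $j$-th cumulant of $v\cdot\xi$ is
$(j-1)!\sum_iv_i^j$. It vanishes for $j=1$ and has modulus at most
$(j-1)!\,\|v\|^j$ otherwise, and the sum of $\prod_B(|B|-1)!$ over the
partitions of $2h$ points into blocks $B$ is $(2h)!$. It follows that
$w_\gamma\leq(2h)!\,(2/k)^h$. There are therefore at least
$(k/2)^h/[2(2h)!]$ such groups, which proves Eq.~(\ref{lower}).

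We now illustrate the algorithm with two examples.

\noindent{\it Example A}\newline
The first case in which Eq.~(\ref{main}) lowers the known exponent is
$N=4$. Here suitable switches can be written down by hand. We record a
series $K$ by the triple $(4[u^2]K,\,144[u^3]K,\,576[u^4]K)$. The switch
with $b^+=(1,\dots,1)$ and $b^-=(0,\dots,0)$, both of length $m$, has
the series $G_m=\log[(1+\Phi^m)/2]$. From Eq.~(\ref{logphi}) we find
\begin{eqnarray}
\log\Phi&\mapsto&(-1,\,16,\,-33),\nonumber\\
G_1&\mapsto&(0,\,-1,\,1),\\
G_3&\mapsto&(3,\,-57,\,-108).\nonumber
\end{eqnarray}
Hence $6\log\Phi(u)+18\,G_3(u/3)$ has the triple $(0,58,-222)$. It is
cancelled by $G_1(\theta_1u)+G_1(\theta_2u)$ provided that
\begin{equation}
\theta_1^3+\theta_2^3=58,\qquad\theta_1^4+\theta_2^4=222.
\end{equation}
Along the non-negative solutions of the first equation,
$\theta_1^4+\theta_2^4$ takes every value from $2\cdot29^{4/3}$ to
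$58^{4/3}$. Since $8\cdot29^4<222^3<58^4$, a solution exists. Dividing
all entries by the linear coefficient $15+(\theta_1+\theta_2)/2$ gives
Eq.~(\ref{goal}).

We count the six unswitched phases as one switch with equal lists. Then
$M=6+54+2=62$ and $T=1+18+2=21$. In every dimension we obtain a POVM on
four copies with the optimal fidelity $5/(k+4)$ and with at most
$2(124k)^4(42k)^2$ outcomes.

\noindent{\it Example B}\newline
Reference \cite{DBE} poses the estimation problem for the orbit of a
reference state under a group. Our bound extends to the orbit of the
highest weight vector in any polynomial irreducible representation of
$U(k)$. Fix a Young diagram $\lambda$ with $\ell$ boxes, $m\leq k$ rows
and columns of lengths $m=m_1\geq m_2\geq\cdots$. For a $k\times m$
matrix $Z$ with columns $Z_1,\dots,Z_m$ put
\begin{equation}
\Psi(Z)=\bigotimes_j\,(Z_1\wedge\dots\wedge Z_{m_j}).
\end{equation}
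The unknown state is $\Psi(Z)$, where $Z$ consists of the first $m$
columns of a Haar random unitary. If $\lambda$ is a single column, this
is an unknown Slater determinant of $m$ fermions in $k$ modes.

The $N$-th tensor powers of these states span the irreducible
representation with highest weight $N\lambda$. By the hook content
formula its dimension $D_N$ is a polynomial in $k$ of degree $\ell N$.
The derivation of Eq.~(\ref{fid}) used only Schur's lemma, and it now
gives $\bar f\leq D_N/D_{N+1}$. This value is attained by every POVM
whose elements are multiples of projectors on $N$-th powers of states
of the orbit, with these states as the guesses.

By Gram--Schmidt orthogonalization, $\Psi(Z)$ is a multiple (possibly
zero) of a state of the orbit for {\it every} matrix $Z$. If $Z$ has
independent complex Gaussian entries, the average of
$(|\Psi(Z)\rangle\langle\Psi(Z)|)^{\otimes N}$ is nonzero and commutes
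with $U(k)$. It is thus a positive multiple of the identity on the
representation $N\lambda$. The matrix elements being averaged have
degree $\ell N$ in $Z$ and in $\bar Z$. By Eq.~(\ref{gauss}) we may
therefore replace the Gaussian by our finite list, constructed for $km$
coordinates and the order $\ell N$. After normalization this gives an
optimal POVM with
\begin{equation}
R=O\big(k^{\lfloor3\ell N/2\rfloor}\big)=O\big(D_N^{3/2}\big)
\end{equation}
outcomes, for fixed $\lambda$ and $N$.

To summarize, exactly optimal estimation from a fixed number of copies
needs only $O(d^{3/2})$ outcomes, and for $N\geq4$ no two-stage
construction has a smaller exponent. For $n$-qubit states the result of
the measurement fits into $\lfloor3N/2\rfloor n+O(1)$ bits. The gain is
asymptotic in $k$: the constants are large already in Example~A, and we
have not estimated the growth of $M$ and $T$ with $N$. Equation
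(\ref{lower}) does not apply to general POVMs, and it remains open
whether $O(d)$ outcomes suffice for every $N$.

\begin{thebibliography}{99}
\bibitem{footYD}
Over a fixed large prime alphabet, the duals of these codes are
$N$-wise independent families of size $k^{N-2+1/(N-1)+o(1)}$. Using
them in the simplex formulas of Ref.~\cite{Kup1}, and combining the
result with the torus formulas of Ref.~\cite{Kup2}, gives the exponent
$2N-2+1/(N-1)$. This exceeds $\lfloor3N/2\rfloor$ for every $N\geq4$.
\end{thebibliography}

\end{document}
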